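\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{Erd\H{o}s-P\'osa}

\begin{document}

\title[Obstructions to packing and covering]{Obstructions to packing and covering induced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $H$ has the induced \ep{} property if, for some function $f$, every graph contains either $k$ vertex-disjoint induced subdivisions of $H$ or at most $f(k)$ vertices that meet all of them. Kwon and Raymond asked which graphs have this property, and how the answer changes when the host graph is sparse.

We prove that if $H$ contains a cycle and has the property, then its $2$-core is the triangle, the $4$-cycle, the diamond or the house. The first three are known to have the property. This settles the first question for every graph of minimum degree at least two other than the house.

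We also prove that if no single vertex meets all the cycles of $H$, then the property fails, even fractionally, in $2$-degenerate graphs of arbitrarily large girth. The same construction applies to induced minors. It shows that the \ep{} theorem of Robertson and Seymour for planar minors does not extend to induced minors in $K_{s,s}$-subgraph-free graphs, already for the disjoint union of two triangles.
\end{abstract}

\maketitle

\section{Introduction}

We only consider finite simple graphs. Our subject is the duality between packing and covering that first appeared in the following theorem.

\begin{theorem}[\cite{EP}]\label{th:ep}
There is a function $f$ such that, for all $k$, a graph without $k$ vertex-disjoint cycles can be turned into a forest by deleting at most $f(k)$ vertices.
\end{theorem}

Robertson and Seymour \cite{RS} determined how far this extends in the setting of minors: the models of a graph $H$ satisfy such a duality exactly when $H$ is planar. No such characterization is known for induced subgraphs.

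For graphs $H$ and $G$, let $\nu_H(G)$ be the largest number of vertex-disjoint induced subdivisions of $H$ in $G$, and let $\tau_H(G)$ be the smallest number of vertices needed to meet every induced subdivision of $H$ in $G$. We say that $H$ has the \emph{induced \ep{} property in a class $\mathcal G$} if there is a function $f$ with $\tau_H(G)\le f(\nu_H(G))$ for all $G\in\mathcal G$. When no class is mentioned, $\mathcal G$ is the class of all graphs. We call $H$ the \emph{pattern} and $G$ the \emph{host}. The triangle has the property by Theorem~\ref{th:ep}, and longer cycles were treated by Kim and Kwon.

\begin{theorem}[\cite{KK}]\label{th:kk}
The cycle $C_\ell$ has the induced \ep{} property if and only if $\ell\le 4$.
\end{theorem}

Kwon and Raymond began the study of general patterns. We will use the following of their results.

\begin{theorem}[\cite{KR}]\label{th:kr}\mbox{}
\begin{enumerate}
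\item\label{kr:pos} The diamond has the induced \ep{} property, and so does every star.
\item\label{kr:neg} A graph does not have the property if it contains an induced cycle of length at least $5$, or if it is $K_{2,d}$ with $d\ge 3$.
\end{enumerate}
\end{theorem}

They also classified the forests and the pans. They further excluded the non-planar patterns, and the patterns in which some cycle is at distance at least two from an edge or from three vertices. These conditions say nothing about $K_4$, the prism, the fans, the graphs $K_{1,1,n}$ with $n\ge3$, or many other planar graphs. The main open problem of \cite{KR} is to characterize the patterns with the induced \ep{} property.

A second direction proposed in \cite{KR} is to make the host sparse. It is motivated by the following theorem of Wei{\ss}auer.

\begin{theorem}[\cite{W}]\label{th:w}
For all $\ell\ge 3$ and $s\ge 2$, the cycle $C_\ell$ has the induced \ep{} property in the class of graphs with no $K_{s,s}$ subgraph.
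\end{theorem}

Huynh and Kwon \cite{HK} proved that $C_6$ has the property in graphs with no induced $C_4$, and asked which other patterns do. In view of Theorem~\ref{th:w}, one could hope that the theorem of Robertson and Seymour holds for the induced minors of $K_{s,s}$-subgraph-free graphs. A different kind of induced duality, in which one packs pairwise non-adjacent models and covers with closed neighborhoods, has been established recently for planar minors \cite{CRT} and for long holes and long thetas \cite{CMPRR}. We keep the original setting, in which one covers with vertices.

\subsection*{Our results}
The \emph{$2$-core} of a graph is what remains after repeatedly deleting vertices of degree at most one. It contains all the cycles of the graph. Our first result leaves four possibilities for it, which are drawn in Figure~\ref{fig:cores}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.6pt},scale=0.9]
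\draw (0,0) node[v]{} -- (1,0) node[v]{} -- (0.5,0.87) node[v]{} -- (0,0);
\node at (0.5,-0.6) {$K_3$};
\draw (3,0) node[v]{} -- (4,0) node[v]{} -- (4,1) node[v]{} -- (3,1) node[v]{} -- (3,0);
\node at (3.5,-0.6) {$C_4$};
\draw (6,0) node[v]{} -- (7,0) node[v]{} -- (7,1) node[v]{} -- (6,1) node[v]{} -- (6,0) -- (7,1);
\node at (6.5,-0.6) {diamond};
\draw (9,1) node[v]{} -- (9,0) node[v]{} -- (10,0) node[v]{} -- (10,1) node[v]{} -- (9,1) -- (9.5,1.7) node[v]{} -- (10,1);
\node at (9.5,-0.6) {house};
\end{tikzpicture}
\caption{The four graphs of Theorem~\ref{thm:core}.}\label{fig:cores}
\end{figure}

\begin{theorem}\label{thm:core}
Let $H$ be a graph that contains a cycle and has the induced \ep{} property. Then the $2$-core of $H$ is $K_3$, $C_4$, the diamond or the house.
\end{theorem}

In particular, a pattern with the property is outerplanar and has at most three cycles. The diamond shows that the number three is best possible. The first three graphs of the list have the property. We have not been able to decide whether the house does.

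Our second result shows that for most patterns the failure has nothing to do with density.

\begin{theorem}\label{thm:girth}
Let $H$ be a graph with $m\ge1$ edges such that $H-h$ contains a cycle for every vertex $h$. For all positive integers $g$ and $n$, there are a $2$-degenerate graph $G$ of girth at least $g$ and a set $A$ of $2mn$ vertices of $G$ such that:
\begin{enumerate}
\item\label{g:tau} $\tau_H(G)>mn$;
\item\label{g:sub} every induced subdivision of $H$ in $G$ contains at least $3n$ vertices of $A$;
\item\label{g:minor} if $H-N_H[h]$ contains a cycle for every vertex $h$, then every induced minor model of $H$ in $G$ contains at least $3n$ vertices of $A$.
\end{enumerate}
\end{theorem}

By \eqref{g:sub}, we have $\nu_H(G)\le 2m/3$ whatever the value of $n$. More generally, a family of induced subdivisions of $H$ that uses each vertex at most $\alpha$ times has at most $2\alpha m/3$ members. So the $1/\alpha$-integral and the fractional versions of the property fail as well. The theorem applies to every pattern with two disjoint cycles and to every pattern with a $K_4$ minor.

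An induced subdivision yields an induced minor model on the same vertices. Thus \eqref{g:tau} and \eqref{g:minor} refute the induced minor version of the theorem of Robertson and Seymour, in a strong form.

\begin{corollary}\label{cor:minor}
Let $H$ be the disjoint union of two triangles, or a grid with at least four rows and four columns. There are graphs of arbitrarily large girth that contain at most $|E(H)|$ vertex-disjoint induced minor models of $H$, and in which arbitrarily many vertices are needed to meet all such models.
\end{corollary}

Combined with the earlier positive results, our theorems give the following dichotomies.

\begin{corollary}\label{cor:dich}\mbox{}
\begin{enumerate}
\item\label{d:leafless} A graph of minimum degree at least two, other than the house, has the induced \ep{} property if and only if it is $K_3$, $C_4$ or the diamond.
\item\label{d:multi} A complete multipartite graph with at least two parts has the property if and only if it is a star, $K_3$, $C_4$ or the diamond.
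\item\label{d:reg} Let $s\ge2$. A regular graph of degree at least two has the property in the graphs with no $K_{s,s}$ subgraph if and only if it is a cycle.
\end{enumerate}
\end{corollary}

\subsection*{Our techniques}
The hypergraph construction of \cite{KK,KR} consists of many subdivisions of $H$ that overlap on a common ground set. All edges are added between the private parts of different copies, so that an induced subdivision cannot mix two of them. To prove Theorem~\ref{thm:girth}, we find a sparse substitute for these edges. The copies are built one after the other, and each private vertex receives many widely spaced neighbors on every later copy. The neighbors of different vertices are interlaced as in the graphs of Bonamy et al.\ \cite{Bonamy}, which were later studied as occultations and interrupted constellations \cite{ACHS,CHS}. Stacking the copies in this way is also reminiscent of the layered wheels of Sintiari and Trotignon \cite{ST}. Those constructions were designed to have large treewidth. Here the interlacing serves to show that an induced subdivision of $H$, once its earliest private vertex is removed, has all its cycles in a single copy.

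For Theorem~\ref{thm:core}, it then remains to treat the patterns in which one vertex meets all cycles. We force a part of every induced subdivision into a planar graph, where two such parts must meet. The rest of the pattern is made resistant to deletions by means of large cliques. These cliques also prevent the planar part from being bypassed, because an induced subdivision can use only a few vertices of each. We use two planar obstructions. One is a pair of crossing paths, as in the triangle-wall of \cite{KR}. The other is a pair of connected subgraphs that touch the same three sides of a disc, which is familiar from the study of cycles through three prescribed sets \cite{HJW}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions, the reduction to $2$-cores and the planar tools. Theorem~\ref{thm:girth} is proved in Section~\ref{sec:layers}. Section~\ref{sec:overlay}, which does not depend on Section~\ref{sec:layers}, deals with the patterns whose cycles have a common vertex. We derive Theorem~\ref{thm:core} and Corollary~\ref{cor:dich} in Section~\ref{sec:class}, and list open problems in Section~\ref{sec:concl}.

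\section{Preliminaries}\label{sec:prelim}

\subsection*{Basics}
We write $|G|$ for the number of vertices of a graph $G$, $\Delta(G)$ for its maximum degree, and $N_G[v]$ for the closed neighborhood of a vertex $v$. The \emph{length} of a path or cycle is its number of edges. A graph is \emph{leafless} if it is non-empty and has minimum degree at least two. It is \emph{$2$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most two. Two distinct vertices are \emph{twins} if they have the same closed neighborhood. Two disjoint vertex sets are \emph{complete} to each other if all possible edges between them are present.

\subsection*{Subdivisions and models}
A \emph{subdivision} of $H$ is obtained by replacing the edges of $H$ with internally disjoint paths of length at least one. An \emph{induced subdivision} of $H$ in $G$ is an induced subgraph of $G$ isomorphic to a subdivision of $H$. An \emph{induced minor model} of $H$ in $G$ is a family $(B_h)_{h\in V(H)}$ of disjoint non-empty vertex sets, each inducing a connected subgraph, such that for $h\neq h'$ there is an edge between $B_h$ and $B_{h'}$ if and only if $hh'\in E(H)$. The vertices of the model are those of $\bigcup_h B_h$.

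\subsection*{Small graphs}
For $d\ge3$, a \emph{$d$-theta} is the union of $d$ internally disjoint paths with the same two ends, which are its \emph{branch vertices}. The \emph{diamond} is the $3$-theta with paths of lengths $1,2,2$, and the \emph{house} is the $3$-theta with paths of lengths $1,2,3$. A \emph{bouquet} is the union of at least two cycles that have one common vertex, its \emph{center}, and are otherwise disjoint. A graph is \emph{claw-free} if it has no induced $K_{1,3}$.

\subsection*{General tools}
We first show that the induced \ep{} property passes to the $2$-core.

\begin{lemma}\label{lem:core}
Let $H$ be a graph whose $2$-core $H^\circ$ is non-empty. If $H$ has the induced \ep{} property, then so does $H^\circ$.
\end{lemma}

\begin{proof}
The graph $H-E(H^\circ)$ is a forest, and each of its components contains at most one vertex of $H^\circ$. We view a component with such a vertex as a tree rooted at that vertex, and we let $R$ be the union of the other components.

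Given a graph $G$, let $t=\tau_{H^\circ}(G)$. We construct $G'$ from $G$ by attaching at every vertex $v$ a new copy of each of the rooted trees, with its root identified with $v$, and by adding $t$ disjoint copies of $R$. It suffices to show that $\nu_H(G')\le\nu_{H^\circ}(G)$ and $\tau_H(G')\ge t$.

The $2$-core of an induced subdivision of $H$ in $G'$ is an induced subdivision of $H^\circ$. It is leafless, so it lies in $G$. This proves the first inequality.

Now let $X\subseteq V(G')$ with $|X|<t$. Let $X'$ be the set of vertices $v$ of $G$ such that $X$ contains $v$ or a vertex of a tree attached at $v$. As $|X'|<t$, the graph $G-X'$ contains an induced subdivision of $H^\circ$. The trees attached to its vertices avoid $X$, and so does one of the copies of $R$. Adding the appropriate trees and this copy gives an induced subdivision of $H$ in $G'-X$.
\end{proof}

We now describe the planar part of our constructions. A \emph{disc forest} is a forest without isolated vertices, drawn without crossings in a fixed closed disc, so that the drawing meets the boundary exactly in the leaves. Every forest without isolated vertices has such a drawing. Several disc forests are in \emph{general position} if only finitely many points belong to more than one of them, and each such point belongs to exactly two of them and is a crossing between the interiors of two edges. General position can be achieved by an arbitrarily small perturbation of polygonal drawings.

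\begin{lemma}\label{lem:overlay}
Let $F_1,\dots,F_n$ be disc forests in general position and let $\ell\geq1$. There is a graph $W$, drawn in the disc without crossings, that has induced subgraphs $F_1',\dots,F_n'$ with the following properties:
\begin{enumerate}
\item $W$ meets the boundary exactly in the leaves of $F_1,\dots,F_n$, and these have degree one in $W$;
\item $F_i'$ is a subdivision of $F_i$ with the same leaves, in which every edge is replaced by a path of length at least $\ell$;
\item every vertex of $W$ belongs to at most two of $F_1',\dots,F_n'$;
\item $\Delta(W)\le\max\{3,\Delta(F_1),\dots,\Delta(F_n)\}$.
\end{enumerate}
If every $F_i$ is a single edge, then $W$ can also be chosen claw-free.
\end{lemma}

\begin{proof}
Superimpose the drawings. At a crossing, let $e_1,e_2,e_3,e_4$ be the four pieces of edges in cyclic order. Replace the crossing with two adjacent vertices $p$ and $q$, where $p$ is incident with $e_1,e_2$ and $q$ is incident with $e_3,e_4$. Both crossing edges are now routed through $pq$. After doing this at every crossing, subdivide every edge $\ell$ times. The resulting subdivision of each $F_i$ is induced, and the four properties hold.

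If every $F_i$ is a single edge, then the graph just obtained has maximum degree at most three. Replace each vertex of degree three with a triangle, each vertex of which receives one of the three incident edges. A path $F'_i$ that passed through the vertex now uses one edge of the triangle and remains induced. The new graph is claw-free and still has the four properties.
\end{proof}

We call $W$ an \emph{overlay} of $F_1,\dots,F_n$, and we call its vertices on the boundary \emph{terminals}.

\begin{lemma}\label{lem:planar}
Let $W$ be an overlay.
\begin{enumerate}
\item\label{p:cross} If the terminals $a,a',b,b'$ occur on the boundary in this cyclic order, then every path of $W$ from $a$ to $b$ meets every path of $W$ from $a'$ to $b'$.
\item\label{p:three} Let $I,I',I''$ be disjoint arcs of the boundary. If two connected subgraphs of $W$ each contain a terminal on each of these arcs, then they have a common vertex.
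\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the Jordan curve theorem. For the second, add outside the disc one vertex for each of the three arcs, adjacent to the terminals on that arc, and a fourth vertex adjacent to these three. The resulting graph is planar. If the two subgraphs were disjoint, then contracting each of them would produce a $K_{3,3}$ minor.
\end{proof}

\section{Negative results using layers}\label{sec:layers}

This section is devoted to Theorem~\ref{thm:girth}. We fix $H$, $m$, $g$ and $n$ as in its statement, and set $\Delta=\Delta(H)$. Let $A$ be a set of $2mn$ vertices, and let $A_1,\dots,A_N$ be the list of all its subsets of size $mn$.

We construct subdivisions $L_1,\dots,L_N$ of $H$, called \emph{layers}, with $V(L_d)\cap A=A_d$. The vertices of $L_d$ outside $A$ belong to no other layer, and we call them \emph{private}. The private vertices are linearly ordered by a relation $\prec$, in which those of earlier layers come first. The order within a layer is arbitrary. Once $L_1,\dots,L_{d-1}$ are defined, we construct $L_d$ in three steps.

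\begin{enumerate}[(L1)]
\item Take a new copy of $H$ and subdivide each of its edges $n$ times, using the $mn$ vertices of $A_d$ as the subdividing vertices.
\item Go through the private vertices of $L_1,\dots,L_{d-1}$ in \emph{decreasing} order. On reaching a vertex $u$, subdivide every current edge of $L_d$ with $\Delta+1$ new vertices. These new vertices are the \emph{attachments of $u$} on $L_d$.
\item Subdivide every edge of $L_d$ with $g$ new vertices.
\end{enumerate}

The graph $G$ is the union of the layers, together with an edge from each private vertex to each of its attachments. These additional edges do not belong to any layer.

The set $A$ is independent, and every layer is an induced subgraph of $G$. A private vertex of $L_d$ has at most one neighbor among the private vertices of earlier layers, and it has one only if it is an attachment.

Every cycle of $G$ contains a private vertex. We define its \emph{height} as the largest $d$ such that it contains a private vertex of $L_d$. At least one of the two edges of the cycle at such a vertex belongs to $L_d$. Hence a cycle of height $d$ contains an edge of $L_d$.

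\begin{lemma}\label{lem:sparse}
The graph $G$ is $2$-degenerate and has girth at least $g$.
\end{lemma}

\begin{proof}
Let $G_d$ be the subgraph of $G$ induced by $A$ and the first $d$ layers. The vertices of $L_d$ created in (L3) have degree two in $G_d$. Every edge of $L_d$ lies on a path of length $g+1$ whose internal vertices are of this kind. A cycle of height $d$ lies in $G_d$ and contains an edge of $L_d$, so it contains such a path.

If we delete from $G_d$ the vertices of $L_d$ created in (L3), then the remaining private vertices of $L_d$ have degree at most one. We can therefore remove the private vertices of $L_N,L_{N-1},\dots,L_1$ by successive deletions of vertices of degree at most two. What is left is the independent set $A$.
\end{proof}

The next lemma is the reason for the order chosen in (L2).

\begin{lemma}\label{lem:confine}
Let $u$ be a private vertex of $L_b$, and let $Z$ be a cycle of $G$ such that $u\prec v$ for every private vertex $v$ of $Z$. If $u$ has at most $\Delta$ neighbors on $Z$, then $Z$ is a cycle of $L_b$. In particular, $Z$ contains at least $3n$ vertices of $A$.
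\end{lemma}

\begin{proof}
Let $d$ be the height of $Z$. We have $d\ge b$. Suppose that $d>b$.

Say that a vertex of $L_d$ is \emph{old} if it was already present when $u$ was reached in step (L2) of the construction of $L_d$. So the old vertices are those introduced in (L1), together with the attachments of the vertices $v$ with $u\prec v$. The layer $L_d$ is a subdivision of the graph that was present at that moment, and each edge of that graph received $\Delta+1$ attachments of $u$. It follows that
\begin{equation}\label{eq:old}
\begin{gathered}
\text{every path of $L_d$ between two distinct old vertices}\\
\text{contains at least $\Delta+1$ neighbors of $u$.}
\end{gathered}
\end{equation}

We show that $Z$ contains such a path. This is clear if $Z$ is a cycle of $L_d$, since it then passes through at least three vertices of the copy of $H$ taken in (L1). Otherwise, let $Q$ be a maximal path of $Z$ that has at least one edge and has all its edges in $L_d$. Each end $q$ of $Q$ is incident with an edge $qv$ of $Z$ that is not in $L_d$. If $q\in A$, then $q$ is old. If $q$ is private, then $v$ is a private vertex of another layer, and this layer comes before $L_d$ because $Z$ has height $d$. So $q$ is an attachment of $v$. As $v$ lies on $Z$, we have $u\prec v$, and again $q$ is old.

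By \eqref{eq:old}, the vertex $u$ has at least $\Delta+1$ neighbors on $Z$, a contradiction. Hence $d=b$, and all private vertices of $Z$ belong to $L_b$. Every edge of $Z$ thus joins a private vertex of $L_b$ to another such vertex or to a vertex of $A$, and so it is an edge of $L_b$. Finally, a cycle of $L_b$ runs along at least three subdivided edges of $H$, and each of them contains $n$ vertices of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
By Lemma~\ref{lem:sparse}, it remains to check the three numbered items.

For \eqref{g:tau}, let $X$ be a set of at most $mn$ vertices of $G$. Replace every private vertex of $X$ with a vertex of $A$ from the same layer. This gives a set $X'\subseteq A$ of size at most $mn$, so some $A_d$ is disjoint from $X'$. Then $L_d$ is an induced subdivision of $H$ that avoids $X$.

For \eqref{g:sub}, let $M$ be an induced subdivision of $H$ in $G$. It has an edge, so it has a private vertex. Let $u$ be its first private vertex in the order $\prec$. The graph $M-u$ contains a cycle $Z$. Indeed, $u$ either corresponds to a vertex $h$ of $H$ or subdivides an edge incident with some vertex $h$, and in both cases a cycle of $H-h$ yields a cycle of $M-u$. As $M$ is induced and has maximum degree $\Delta$, the vertex $u$ has at most $\Delta$ neighbors on $Z$. By Lemma~\ref{lem:confine}, the cycle $Z$ contains at least $3n$ vertices of $A$.

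For \eqref{g:minor}, let $(B_h)_{h\in V(H)}$ be an induced minor model of $H$ in $G$. Let $u$ be its first private vertex, and say that $u\in B_h$. Choose a cycle $C$ of $H-N_H[h]$. The union of the sets $B_{h'}$ with $h'\in V(C)$ contains a cycle $Z$ of $G$, and it contains neither $u$ nor a neighbor of $u$. Lemma~\ref{lem:confine} applies again.
\end{proof}

Corollary~\ref{cor:minor} follows. For two disjoint triangles, $H-N_H[h]$ is a triangle. In a grid with at least four rows and four columns, some $4$-cycle avoids both the row and the column of $h$, and hence avoids $N_H[h]$.

\section{Negative results using overlays}\label{sec:overlay}

We turn to the leafless patterns that become a forest after the deletion of one vertex. The following observation will be used to split them into cases.

\begin{lemma}\label{lem:degree}
Let $H$ be a leafless graph with a vertex $u$ such that $H-u$ is a forest. Let $v\ne u$ be a vertex, and let $T$ be the component of $H-u$ that contains it. Then $u$ has at least $\deg(v)$ neighbors in $T$. If $\deg(v)=\deg(u)\ge3$, then $H$ is a $\deg(u)$-theta.
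\end{lemma}

\begin{proof}
As $H$ is leafless, every component of $H-u$ has at least two vertices, and all its leaves are adjacent to $u$. Each component of $T-v$ contains a leaf of $T$, and hence a neighbor of $u$. The degree of $v$ is the number of these components, plus one if $v$ is adjacent to $u$. This proves the first statement.

If $\deg(v)=\deg(u)$, then $u$ has no neighbor outside $T$, so $T=H-u$. Moreover, each component of $T-v$ contains exactly one neighbor of $u$. It is therefore a path from a neighbor of $v$ to a leaf of $T$, and that leaf is its only vertex adjacent to $u$.
\end{proof}

In each of the three constructions below, the host $G$ depends on an integer $n\ge2$ and contains induced subdivisions $M_1,\dots,M_n$ of $H$ such that no vertex belongs to more than two of them. This gives $\tau_H(G)\ge n/2$. The task is then to bound $\nu_H(G)$ independently of $n$. We will repeatedly use the fact that a subdivision of $H$ has a vertex meeting all its cycles, and so contains no $K_4$.

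\subsection{Patterns with one vertex of maximum degree}

\begin{lemma}\label{lem:unique}
Let $H$ be a leafless graph with a vertex $u$ such that $H-u$ is a forest. Suppose that all other vertices have degree less than $\deg(u)$, and that one of them has degree at least three. Then $H$ does not have the induced \ep{} property.
\end{lemma}

\begin{proof}
Let $d=\deg(u)$, so that $d\ge 4$. A \emph{petal} of $H$, or of a subdivision of $H$, is a triangle that consists of the vertex of degree $d$ and two vertices of degree two. Let $t$ be the number of petals of $H$, and let $r=d-2t$. A subdivision of $H$ has at most $t$ petals. Lemma~\ref{lem:degree}, applied to a vertex other than $u$ of degree at least three, gives $r\ge3$.

Delete from $H$ the $2t$ vertices of degree two in the petals, and then split $u$ into $r$ vertices of degree one, one for each remaining edge at $u$. We obtain a forest $F$ with exactly $r$ leaves and with $\Delta(F)<d$. Draw it as a disc forest, and choose disjoint arcs $I_1,\dots,I_r$ of the boundary, each containing one leaf in its interior. Let $F_1,\dots,F_n$ be small perturbations of this drawing that are in general position. Let $W$ be an overlay of them, with subgraphs $F'_1,\dots,F'_n$ as in Lemma~\ref{lem:overlay}. We denote by $w^i_j$ the leaf of $F'_i$ on $I_j$.

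The host $G$ is obtained from $W$ as follows:
\begin{itemize}
\item add disjoint cliques $U$, $Y_1,\dots,Y_r$ and $K^1,\dots,K^r$ of size $n$, and $P_1,\dots,P_t$ of size $2n$;
\item make $U$ complete to each of $Y_1,\dots,Y_r,P_1,\dots,P_t$;
\item for every $j$, make $Y_j$ complete to $K^j$;
\item for all $i$ and $j$, join the $i$-th vertex of $K^j$ to $w^i_j$.
\end{itemize}
Any two vertices in the same clique among $U,Y_1,\dots,Y_r,P_1,\dots,P_t$ are twins.

Let $M_i$ be the subgraph induced by $F'_i$, the $i$-th vertex of each of the cliques $U$, $Y_j$ and $K^j$, and the $i$-th pair of vertices of each of $P_1,\dots,P_t$. It is a subdivision of $H$, and no vertex belongs to more than two of $M_1,\dots,M_n$.

Now let $M$ be any induced subdivision of $H$ in $G$, and let $x$ be its unique vertex of degree $d$. Then $M-x$ is a forest.

\begin{claim}\label{cl:twins}
If two twins of $G$ both belong to $M$, then they are distinct from $x$ and form a petal of $M$ with $x$.
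\end{claim}

\begin{proof}
They have the same degree in $M$, so neither of them is $x$. As $M$ is leafless, they have a common neighbor in $M$. Every common neighbor forms a triangle with them, and so must be $x$.
\end{proof}

\begin{claim}\label{cl:center}
The vertex $x$ belongs to $U$.
\end{claim}

\begin{proof}
The vertices of $W$ have degree less than $d$ in $G$. The neighborhood of a vertex in one of $K^1,\dots,K^r,P_1,\dots,P_t$ consists of a clique and at most one further vertex. As $M$ has no $K_4$, such a vertex has degree at most three in $M$.

Suppose that $x\in Y_j$. By Claim~\ref{cl:twins}, no other vertex of $Y_j$ is in $M$. So the neighbors of $x$ in $M$ lie in $U$ and in $K^j$, with at most two in each. Hence $d=4$, and two of them lie in $U$. These two are twins, so $M$ has a petal. But then $t\ge1$ and $d=r+2t\ge5$, a contradiction.
\end{proof}

\begin{claim}\label{cl:three}
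Some connected subgraph of $M\cap W$ contains terminals on three of the arcs $I_1,\dots,I_r$.
\end{claim}

\begin{proof}
By Claims~\ref{cl:twins} and~\ref{cl:center}, $x$ is the only vertex of $M$ in $U$. Its $r+2t$ neighbors in $M$ thus lie in the $r+t$ cliques $Y_1,\dots,Y_r,P_1,\dots,P_t$. Each of these cliques contains at most two vertices of $M$. A clique that contains two of them gives a petal, so this happens for at most $t$ of the cliques. Therefore all $r+t$ cliques meet $M$, and exactly $t$ of them meet it twice. If $M$ had only one vertex in one of $P_1,\dots,P_t$, that vertex would be a leaf of $M$. Hence $M$ has exactly one vertex in each $Y_j$.

The vertex of $M$ in $Y_j$ is not a leaf and lies in no triangle of $M-x$. So $M$ also has exactly one vertex in $K^j$. It follows that every vertex of $M-x$ outside $W$ has degree two in $M$. It also follows that, for each $j$, at most one terminal on $I_j$ has a neighbor in $M$ outside $W$.

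By assumption, $M$ has a vertex $v\ne x$ of degree at least three. It lies in $W$, and it is not a terminal, because terminals have degree two in $G$. So the component of the forest $M\cap W$ that contains $v$ has at least three leaves. Each of these leaves has a neighbor in $M$ outside $W$. They are therefore terminals on distinct arcs.
\end{proof}

By Lemma~\ref{lem:planar}\eqref{p:three}, two induced subdivisions of $H$ that satisfy Claim~\ref{cl:three} with the same three arcs have a common vertex. Thus $\nu_H(G)\le\binom r3$, while $\tau_H(G)\ge n/2$.
\end{proof}

\subsection{Bouquets}

For the two remaining constructions we fix the following overlay. Place points $a_1,\dots,a_n,b_1,\dots,b_n$ on the boundary of the disc in this cyclic order, so that no three of the chords $a_ib_i$ are concurrent. Let $W_n$ be a claw-free overlay of these chords, given by Lemma~\ref{lem:overlay} with $\ell=|H|$. It has maximum degree at most three. We denote by $Q_i$ its induced path that subdivides the chord $a_ib_i$. By Lemma~\ref{lem:planar}\eqref{p:cross}, any two paths of $W_n$, one from $a_i$ to $b_i$ and one from $a_j$ to $b_j$, have a common vertex. This is also true, trivially, when $i=j$.

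\begin{lemma}\label{lem:bouquet}
No bouquet has the induced \ep{} property.
\end{lemma}

\begin{proof}
Let $H$ be a bouquet whose cycles have lengths $\ell_1\le\dots\le\ell_c$, where $c\ge2$. Let $B$ be the graph obtained from a cycle of length $\ell_1$ by replacing each vertex with a clique of size $n$, and making consecutive cliques complete to each other. Let $U=\{u_1,\dots,u_n\}$ be one of these cliques.

The host $G$ is obtained from the disjoint union of $B$ and $W_n$ as follows. For every $i$, we join $u_i$ to $a_i$ and $b_i$, and we attach at $u_i$ new cycles of lengths $\ell_2,\dots,\ell_{c-1}$. Let $M_i$ be induced by these $c-2$ cycles, the path $Q_i$, and the $i$-th vertex of each clique of $B$. It is a subdivision of $H$, and no vertex belongs to more than two of $M_1,\dots,M_n$.

Let $M$ be any induced subdivision of $H$ in $G$. We first observe that every vertex of $M\cap B$ has at most two neighbors in $M\cap B$. If $\ell_1=3$, this is because $B$ is a clique and $M$ has no $K_4$. If $\ell_1\ge4$, it is because $M$ has no triangle and every neighborhood in $B$ is covered by two cliques.

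Consequently, the vertices of $M$ outside $U$ have degree at most three in $M$. The center of $M$ has degree $2c\ge4$, so it is some $u_i$. As $u_i$ has exactly $2c-2$ neighbors outside $B$, all of them belong to $M$, and $u_i$ has exactly two neighbors in $M\cap B$.

Suppose that $M$ contains some $u_j$ with $j\neq i$. Then $u_j$ is one of these two neighbors, and it is adjacent to the other one, since $u_i$ and $u_j$ are twins in $B$. So both neighbors of $u_j$ in $M$ lie in $B$.

It follows that the cycle of $M$ that enters $W_n$ by the edge $u_ia_i$ can only leave $W_n$ by the edge $b_iu_i$. Hence $M$ contains a path of $W_n$ from $a_i$ to $b_i$. Any two such paths meet, so $\nu_H(G)=1$, while $\tau_H(G)\ge n/2$.
\end{proof}

\subsection{Thetas with adjacent branch vertices}

\begin{lemma}\label{lem:theta}
Let $H$ be a $d$-theta whose branch vertices are adjacent. If $d\ge4$, or if $H$ has no triangle, then $H$ does not have the induced \ep{} property.
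\end{lemma}

\begin{proof}
Let $\varepsilon=1$ if $H$ has a triangle and $\varepsilon=0$ otherwise, and let $r=d-2-\varepsilon$. The hypothesis gives $r\ge1$.

The host $G$ is obtained from $W_n$ by adding a clique $K=\{u_1,v_1,\dots,u_n,v_n\}$ and, for every $i$:
\begin{itemize}
\item the edges $u_ia_i$ and $v_ib_i$;
\item $r$ paths of length $|H|$ from $u_i$ to $v_i$, whose internal vertices are new.
\end{itemize}
Let $M_i$ be induced by these $r$ paths, the path $Q_i$ and, if $\varepsilon=1$, the vertex $u_{i+1}$, where $u_{n+1}=u_1$. It consists of the edge $u_iv_i$, of $\varepsilon$ paths of length two, and of $r+1$ paths of length at least $|H|$, all from $u_i$ to $v_i$. So it is a subdivision of $H$. No vertex belongs to more than two of $M_1,\dots,M_n$.

Let $M$ be any induced subdivision of $H$ in $G$. If $\varepsilon=1$, then its branch vertices have degree at least four. If $\varepsilon=0$, then $M$ has no triangle, so its branch vertices are centers of induced copies of $K_{1,3}$. In both cases they lie in $K$. By symmetry, we may assume that one of them is $u_i$.

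The vertex $u_i$ has at most $1+\varepsilon$ neighbors in $M\cap K$, and it has exactly $r+1$ neighbors outside $K$. Its degree in $M$ is $d=(r+1)+(1+\varepsilon)$. So $M$ contains $a_i$ and the first internal vertex of each of the $r$ new paths from $u_i$ to $v_i$. As $M$ is leafless, it contains these paths entirely. One of them, together with the edge $u_iv_i$, forms a cycle of $M$ in which only $u_i$ and $v_i$ can have degree more than two. Every cycle of $M$ contains both branch vertices, so $v_i$ is the second one.

Any other vertex of $M\cap K$ has degree two in $M$, and its neighbors there are $u_i$ and $v_i$. Therefore the path of $M$ from $u_i$ to $v_i$ that passes through $a_i$ has no internal vertex in $K$. Its interior is thus a path of $W_n$ from $a_i$ to $b_i$. As before, $\nu_H(G)=1$ and $\tau_H(G)\ge n/2$.
\end{proof}

\section{The possible cores}\label{sec:class}

We can now put the negative results together.

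\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:core}, we may assume that $H$ is equal to its $2$-core, and hence leafless. By Theorem~\ref{thm:girth}, there is a vertex $u$ such that $H-u$ is a forest. In particular $H$ is connected, as each of its components contains a cycle. Let $d=\deg(u)$. By Lemma~\ref{lem:degree}, no vertex has degree more than $d$.

Suppose first that every vertex other than $u$ has degree two. Then $H$ is a cycle or a bouquet. Lemma~\ref{lem:bouquet} excludes bouquets, and Theorem~\ref{th:kk} leaves only $K_3$ and $C_4$.

We may now assume that some vertex other than $u$ has degree at least three. By Lemma~\ref{lem:unique}, some vertex other than $u$ has degree $d$. By Lemma~\ref{lem:degree}, the graph $H$ is then a $d$-theta. Let $\ell_1\le\dots\le\ell_d$ be the lengths of its paths. The first and the last path form an induced cycle, so $\ell_1+\ell_d\le4$ by Theorem~\ref{th:kr}\eqref{kr:neg}.

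If $\ell_1\ge2$, then all paths have length two and $H=K_{2,d}$, which is excluded by Theorem~\ref{th:kr}\eqref{kr:neg}. Hence $\ell_1=1$ and $\ell_d\le3$. By Lemma~\ref{lem:theta}, we have $d=3$ and $H$ contains a triangle, that is, $\ell_2=2$. So $H$ is the diamond if $\ell_3=2$, and the house if $\ell_3=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Item \eqref{d:leafless} follows from Theorem~\ref{thm:core}, together with Theorems~\ref{th:kk} and~\ref{th:kr}\eqref{kr:pos}.

A complete multipartite graph with at least two parts is either a star or leafless, and the house is not complete multipartite. So \eqref{d:multi} follows from \eqref{d:leafless} and Theorem~\ref{th:kr}\eqref{kr:pos}.

For \eqref{d:reg}, cycles have the property by Theorem~\ref{th:w}. Any other regular graph of degree at least two either has degree at least three or is a disjoint union of several cycles. In both cases, a cycle remains after the deletion of any one vertex. Graphs of girth at least five have no $K_{s,s}$ subgraph, so Theorem~\ref{thm:girth} concludes the proof.
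\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

Our results do not complete the characterization asked for in \cite{KR}, and two questions remain. The first is whether the house has the induced \ep{} property. We expect that it does, in which case the four graphs of Theorem~\ref{thm:core} would be exactly the possible non-empty $2$-cores. The second is to determine in which ways trees may be added to these four graphs. The answer is not that all ways are allowed: a triangle with a pendant path has the property precisely when the path has length at most two \cite{KR}. By Lemma~\ref{lem:core}, a negative answer for the house would also settle every pattern whose $2$-core is the house.

Kwon and Raymond also asked whether the property passes from $H$ to every graph of which $H$ contains an induced subdivision. Lemma~\ref{lem:core} confirms this for the $2$-core. By Theorem~\ref{thm:core}, in any counterexample $H$ has at most three cycles.

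Consider now hosts with no $K_{s,s}$ subgraph, hosts with no induced $C_4$ as in the question of Huynh and Kwon \cite{HK}, or hosts of large girth. In each of these settings, Theorem~\ref{thm:girth} reduces the problem to the patterns whose cycles have a common vertex. The hosts of Section~\ref{sec:overlay} contain large cliques, so they do not settle these patterns in sparse graphs. We do not know, for instance, whether $K_{2,3}$, or two triangles sharing a vertex, has the property in graphs of large girth.

Finally, the extra hypothesis in Theorem~\ref{thm:girth}\eqref{g:minor} cannot simply be dropped. Every minor model of $K_4$ is an induced minor model, so these models have the \ep{} property by \cite{RS}, although the induced subdivisions of $K_4$ do not. It would be interesting to characterize the planar graphs whose induced minor models have the \ep{} property in $K_{s,s}$-subgraph-free graphs.

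\end{document}
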